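\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def \R {\mathbb{R}}
\def \E {\mathbb{E}}
\def \P {\mathbb{P}}
\def \XX {\mathcal{X}}
\def \MM {\mathcal{M}}
\def \KK {\mathcal{K}}
\def \e {\varepsilon}
\def \one {\mathbf{1}}
\def \unconv {{\rm unc.conv}}
\def \supp {{\rm supp}\,}
\newcommand{\pr}[2]{\langle {#1} , {#2} \rangle}
\newcommand{\norm}[1]{\left \| #1 \right \|}

\title[Metric entropy of unconditional convex bodies]{On the metric entropy of the set of unconditional convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for $1 \le t \le \tilde c \sqrt n$ there are at least
\[
 \exp(\exp(cn/t))
\]
unconditional convex bodies in $\R^n$ with pairwise Banach--Mazur distances at least $t$. Rudelson's earlier bound had $t^2\log^4(1+t)$ in place of $t$. The new inner exponent is optimal up to a factor $\log t$. More precisely, we bound the entropy from both sides by the size of an optimal spherical code in the positive orthant.

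We also show that the range of $t$ is optimal up to a factor $\log n$: for $t \ge C\sqrt n \log n$, there are at most $\exp(C\log^3 n)$ such bodies.
\end{abstract}

\maketitle

\section{Introduction}

Barvinok and Veomett \cite{BV} asked how well a symmetric convex body in $\R^n$ can be approximated by projections of sections of a simplex of moderate dimension. Litvak, Rudelson and Tomczak-Jaegermann \cite{LRT} obtained a nearly optimal answer by showing that there are too many essentially different bodies. The difference is measured by the Banach--Mazur distance
\[
 d(K,D)=\inf_{V \in GL(n)} \norm{V:K \to D}\cdot \norm{V^{-1}:D \to K},
\]
and a family of bodies is $t$-separated if all distances between its members are at least $t$. By \cite{LRT}, for $1 \le t \le cn$ there is a $t$-separated family of symmetric bodies of cardinality
\begin{equation}\label{eq: general}
 \exp(\exp(cn/t)).
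\end{equation}
Pisier \cite{P} independently proved a doubly exponential bound for fixed $t$. He asked what happens for unconditional bodies, that is, for bodies invariant under changes of signs of the coordinates.

Let $P_n(t)$ be the largest cardinality of a $t$-separated family of unconditional convex bodies in $\R^n$. Rudelson \cite{R} proved that
\[
 P_n(t) \ge \exp\left(\exp\left(\frac{cn}{t^2\log^4(1+t)}\right)\right)
 \quad \text{for } 1 \le t \le \tilde c\, n^{1/2}\log^{-5/2} n.
\]
We know of no later improvement. Our main result is that the general bound \eqref{eq: general} is attained by unconditional bodies for all $t$ up to the order $\sqrt n$.

\begin{theorem}\label{thm: main}
There are absolute constants $c,\tilde c>0$ such that
\[
 P_n(t) \ge \exp(\exp(cn/t)) \quad \text{for } 1 \le t \le \tilde c\sqrt n.
\]
\end{theorem}

The theorem follows from a more precise statement. Let $Q(n,\e)$ be the largest number of Euclidean unit vectors in $\R^n_+=[0,\infty)^n$ with pairwise inner products at most $\e$.

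\begin{theorem}\label{thm: codes}
Let $n \ge 2$.
\begin{enumerate}
\item If $1 \le t \le \tilde c\sqrt n$, then $\log P_n(t) \ge c\, Q(n,c/\sqrt t)$.
\item If $t \ge 5$, then $\log P_n(t) \le C (n\log n)^2\, Q(n,2/\sqrt t)$.
\end{enumerate}
\end{theorem}

For $n^{-1/2} \le \e \le 0.9$ it is known that
\begin{equation}\label{eq: Q}
 c\,\e^2 n \le \log Q(n,\e) \le C\e^2 n\log(2/\e).
\end{equation}
The left inequality is the Gilbert--Varshamov bound, recalled in Lemma \ref{l: GV}. The right one holds for arbitrary unit vectors whose inner products have absolute value at most $\e$; see Alon \cite{A}. Therefore
\begin{equation}\label{eq: two-sided}
 \frac{cn}{t} \le \log\log P_n(t) \le \frac{Cn\log t}{t}
 \quad \text{for } 5 \le t \le \tilde c\sqrt n.
\end{equation}
The upper estimate in \eqref{eq: two-sided} can also be derived, for all symmetric bodies, from Barvinok's theorem on approximation by polytopes \cite{B}.

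We do not remove the factor $\log t$ between the two sides of \eqref{eq: two-sided}. Theorem \ref{thm: codes} shows that doing so is equivalent to closing the logarithmic gap in \eqref{eq: Q}. The corresponding gap for spherical and binary codes is a long-standing open problem; see \cite{A, HMZ}.

Consider now larger $t$. Lindenstrauss and Szankowski \cite{LS} showed that the distance between two unconditional bodies is at most $n^{2/3+o(1)}$. We prove that the doubly exponential growth already ends just above $\sqrt n$.

\begin{theorem}\label{thm: cutoff}
If $n \ge 2$ and $t \ge C\sqrt n\log n$, then $P_n(t) \le \exp(C\log^3 n)$.
\end{theorem}

Thus $\log\log P_n(t)$ falls from at least $c\sqrt n$ to $O(\log\log n)$ as $t$ goes from $\tilde c\sqrt n$ to $C\sqrt n\log n$. We do not locate the fall inside this interval, and we do not determine the largest distance between two unconditional bodies.

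Finally, we return to the question of Barvinok and Veomett. The next statement was proved in \cite{R} with $(n/\log N)^{1/4}\log^{-1}(n/\log N)$ on the right. The exponent $1/2$ is optimal by \cite{B}.

\begin{proposition}\label{prop: BV}
For $N \ge n \ge 2$ there is an unconditional body $B \subset \R^n$ such that every $n$-dimensional projection $K$ of a section of an $N$-dimensional simplex satisfies
\[
 d(B,K) \ge c\sqrt{n/\log N}.
\]
\end{proposition}

Here $K$ need not be symmetric, so $d(B,K)$ is the infimum of $\lambda$ such that some affine image of $K$ contains $B$ and lies in a translate of $\lambda B$.

\section{Notation and a plan of the proof}

We write $[n]=\{1,\dots,n\}$. The coordinates of a vector $x$ are $x(i)$, and $\one_A$ is the indicator vector of $A \subset [n]$. Products and inequalities of vectors are understood coordinatewise. The norm with unit ball $K$ is $\norm{\cdot}_K$, the polar body is $K^\circ$, and $B_p^n$ is the unit ball of $\ell_p^n$. The singular values of a matrix $V$ are $s_1(V) \ge \dots \ge s_n(V)$. A matrix with nonnegative entries is \emph{doubly substochastic} if all its row and column sums are at most $1$. The letters $c,C,c_1,\dots$ stand for positive absolute constants, and $o(1)$ tends to $0$ as $n \to \infty$, uniformly in all other parameters.

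For $\XX \subset \R^n_+$, let $\unconv(\XX)$ be the convex hull of all vectors obtained from members of $\XX$ by changing signs of coordinates. If $K=\unconv(\XX)$, then
\begin{equation}\label{eq: dual norm}
 \norm{y}_{K^\circ}=\max_{x \in \XX}\pr{x}{y} \quad \text{for } y \in \R^n_+.
\end{equation}

We use Chernoff's inequality in the following form. If $Z$ is a sum of independent variables with values in $[0,b]$ and $\E Z \le \mu$, then
\begin{equation}\label{eq: Chernoff}
 \P(Z \ge 2\mu) \le e^{-\mu/(3b)}.
\end{equation}
By \cite[Theorem 4]{H}, this remains true for sampling without replacement.

\begin{lemma}\label{l: GV}
If $n \ge 9$ and $n^{-1/2} \le \e<1$, then $Q(n,\e) \ge \exp(\e^2n/54)$.
\end{lemma}

\begin{proof}
Let $q=\lceil 2/\e\rceil \le 3/\e$ and $m=\lfloor n/q\rfloor \ge n/(2q)$. Take a maximal family of functions $[m] \to [q]$, any two of which agree at no more than $2m/q$ points. Every function agrees with some member at more than $2m/q$ points. By \eqref{eq: Chernoff}, the family has at least $e^{m/(3q)}$ members. The normalized indicators of their graphs are the required vectors in $\R^{mq} \subset \R^n$.
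\end{proof}

We now describe the construction informally. As in \cite{R}, our bodies are unconditional convex hulls of sparse vectors. Take a code $u_1,\dots,u_L \in \R^n_+$ with inner products at most $1/r$, and consider the bodies $\unconv(u_l : l \in S)$ for various $S \subset [L]$. Indexing bodies by subsets of one code is an idea from \cite{P}. The identity map between two such bodies typically has norm about $r$ in both directions, which suggests the distance $r^2$. However, a rotation may do much better than the identity. The bodies of \cite{R}, for example, are within distance $\sqrt r$ of the Euclidean ball, and this is the source of the factor $t^2$ there.

To rule out such maps, we add to all the bodies \emph{the same} collection of vertices, coming from $n^3$ random sets of size $\sqrt n$. These vertices do not interfere with the code, but they force every operator with a substantial off-diagonal part to have norm at least $cn^{1/4}$. Operators with a substantial diagonal are then detected by the code. Random spaces with few operators go back to Gluskin, Szarek and Mankiewicz, see \cite{MT}, and our union bound over matrices follows Gluskin's scheme \cite{G}. In infinite dimensions, an unconditional space with essentially only diagonal operators appears in \cite{GM}.

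Section \ref{sec: thin} contains the estimates for the random sets. The distances are bounded from below in Section \ref{sec: distance}, and the counting arguments are collected in Section \ref{sec: upper}.

\section{Thin families and random sets}\label{sec: thin}

In this section and the next, $n$ is larger than a suitable absolute constant, and $k=\lfloor\sqrt n\rfloor$. A \emph{random $k$-set} is a uniformly distributed subset of $[n]$ of cardinality $k$.

Fix an absolute constant $C_0 \ge 200^2$, large enough for Lemma \ref{l: thin} below. For an integer $r \ge 1$, we call a finite indexed family $\XX$ of vectors in $\R^n_+$ \emph{$r$-thin} if
\begin{itemize}
\item every $x \in \XX$ satisfies $\norm{x}_2 \le \sqrt{nr}$ and $|\supp x| \le C_0n/r$;
\item every sum of at most $r$ members of $\XX$ has Euclidean norm at most $C_0r\sqrt n$.
\end{itemize}
A subfamily of an $r$-thin family is $r$-thin.

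\begin{lemma}\label{l: thin}
Let $A_1,\dots,A_{n^3}$ be independent random $k$-sets. With probability $1-o(1)$, they cover $[n]$ and the family $(k\one_{A_a})_{a \le n^3}$ is $k$-thin.
\end{lemma}

\begin{proof}
The sets fail to cover $[n]$ with probability at most $n(1-k/n)^{n^3}=o(1)$. The first condition of thinness holds since $k^2 \le n$. For the second one, it suffices to show that $\norm{\sum_{a \in T}\one_{A_a}}_2^2 \le C_0^2n$ for all $T$ with $|T|=k$.

Fix $T$. Suppose first that each $A_a$, $a \in T$, contains each point independently with probability $k/n$. The coordinates $m_i$ of $\sum_{a \in T}\one_{A_a}$ are then independent, $m_i \le k$, and
\[
 \P(m_i=s) \le \binom ks (k/n)^s \le 1/s!.
\]
Put $\mu=\frac{\log k}{2k}$. The function $s^{-1}\log s$ decreases for $s \ge 3$, so $e^{\mu s^2} \le s^{s/2}$ for $3 \le s \le k$. For $s \le 2$ we have $e^{\mu s^2} \le e$. Using $e^u \le 1+ue^u$, we get
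\[
 \E e^{\mu m_i^2} \le 1+e\mu\sum_{s \ge 1}\frac{s^{2+s/2}}{s!} \le e^{C\mu}.
\]
Since $\mu n \ge \frac k2\log k$, Markov's inequality gives
\[
 \P\Big(\sum_i m_i^2>C_0^2n\Big) \le k^{-(C_0^2-C)k/2}.
\]
In this model $k$ is the most likely value of $|A_a|$, so it has probability at least $1/(n+1)$. Conditioning all $k$ sets on having cardinality $k$ thus increases the bound by a factor of at most $(n+1)^k$. There are at most $n^{3k}$ choices of $T$, and the union bound finishes the proof if $C_0$ is large.
\end{proof}

Given a doubly substochastic matrix $M$ and a set $A \subset [n]$, define $w_A \in \R^n_+$ by
\[
 w_A(i)=\Big(\sum_{j \in A}M_{ij}\Big)^{1/2}.
\]
Note that $\norm{w_A}_2^2 \le |A|$. For a family $\XX$, a vector $w \in \R^n_+$ and $\Lambda>0$, set
\[
 H(\XX,w,\Lambda)=\bigcup\big\{\supp x : x \in \XX,\ \pr{x}{w}>\Lambda\sqrt{nk}\big\}.
\]
If the coordinates in this set are deleted from $w$, all inner products with members of $\XX$ become at most $\Lambda\sqrt{nk}$. The next lemma is the key step. It says that for $w=w_A$ the deletion costs little.

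\begin{lemma}\label{l: key}
Let $\XX$ be $r$-thin with $r \le k$, let $M$ be doubly substochastic, and let $A$ be a random $k$-set. Then for every $\Lambda>C_0$,
\[
 \E\sum_{i \in H(\XX,w_A,\Lambda+1)}w_A(i)^2 \le \frac{C_0^2}{\Lambda}\,k.
\]
\end{lemma}

\begin{proof}
Suppose that $m \le r$ members of $\XX$ have inner product with $w_A$ greater than $\Lambda\sqrt{nk}$. Summing these inequalities and using $\norm{w_A}_2 \le \sqrt k$, we get
\[
 m\Lambda\sqrt{nk} \le C_0r\sqrt n\cdot\sqrt k,
\]
so $m \le C_0r/\Lambda<r$. Hence there are at most $C_0r/\Lambda$ such members altogether, and for every value of $A$,
\begin{equation}\label{eq: H small}
 |H(\XX,w_A,\Lambda)| \le C_0^2n/\Lambda.
\end{equation}

Fix $j \in [n]$. Let $A^j=A$ if $j \in A$. Otherwise, obtain $A^j$ by replacing a uniformly chosen element of $A$ with $j$. Then $A^j$ is distributed as $A$ conditioned on $j \in A$. Moreover, $w_{A^j} \le w_A+w_{\{j\}}$, and
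\[
 \pr{x}{w_{\{j\}}} \le \norm{x}_2 \le \sqrt{nk} \quad \text{for all } x \in \XX.
\]
It follows that $H(\XX,w_{A^j},\Lambda+1) \subset H(\XX,w_A,\Lambda)$. The expectation in the lemma therefore equals
\begin{align*}
 \frac kn\sum_{i,j}M_{ij}\,\P\big(i \in H(\XX,w_{A^j},\Lambda+1)\big)
 &\le \frac kn\sum_{i,j}M_{ij}\,\P\big(i \in H(\XX,w_A,\Lambda)\big)\\
 &\le \frac kn\,\E|H(\XX,w_A,\Lambda)|,
\end{align*}
where we used that the row sums are at most $1$. Now apply \eqref{eq: H small}.
\end{proof}

Let $\MM$ be the set of doubly substochastic $n \times n$ matrices with zero diagonal, whose entries are integer multiples of $1/(24n)$ and add up to at least $n/24$. Then $|\MM| \le (24n+1)^{n^2}$. We need a version of Lemma \ref{l: key} that holds for all $M \in \MM$ at once, and in which the test set is itself one of the sets generating the family.

\begin{proposition}\label{prop: uniform}
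Let $\XX$ be $r$-thin with $r \le k$, and let $A_1,\dots,A_{n^3}$ be independent random $k$-sets. With probability $1-o(1)$ the following holds. For every $M \in \MM$ there are $a \le n^3$ and $J \subset [n]$ such that the vector $y=w_{A_a}\one_J$ satisfies $\norm{y}_2^2 \ge ck$ and
\[
 \pr{x}{y} \le C\sqrt{nk} \quad \text{for all } x \in \XX \cup \{k\one_{A_b} : b \le n^3\}.
\]
\end{proposition}

\begin{proof}
Set $\eta=1/250$ and $\Lambda=C_0^2/\eta$. Fix $M \in \MM$ and write $w_a=w_{A_a}$. For each $a$, consider the three families
\[
 \XX_a^1=\XX, \qquad \XX_a^2=(k\one_{A_b})_{b<a}, \qquad \XX_a^3=(k\one_{A_b})_{b>a},
\]
and let $H_a^p=H(\XX_a^p,w_a,\Lambda+1)$. Define
\[
 \zeta_a=\sum_{i \notin A_a}w_a(i)^2, \qquad \xi_a^p=\sum_{i \in H_a^p}w_a(i)^2,
\]
except that for $p=2,3$ we put $\xi_a^p=0$ if $\XX_a^p$ is not $k$-thin. All these variables take values in $[0,k]$.

The $\zeta_a$ are independent. Since $M$ has zero diagonal,
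\[
 \E\zeta_a=\frac{k(n-k)}{n(n-1)}\sum_{i,j}M_{ij} \ge \frac{k}{25}=10\eta k.
\]
For $p=1,2$, the variable $\xi_a^p$ is determined by $A_1,\dots,A_a$. By Lemma \ref{l: key}, its conditional expectation given $A_1,\dots,A_{a-1}$ is at most $\eta k$. The same is true for $p=3$ if the sets are listed in the reverse order. Four applications of Azuma's inequality show that, outside an event of probability $4\exp(-\eta^2n^3/2)$,
\[
 \sum_a\zeta_a \ge 9\eta kn^3 \quad \text{and} \quad \sum_a\xi_a^p \le 2\eta kn^3 \ \text{ for } p=1,2,3.
\]
As $\log|\MM| \le Cn^2\log n$, with probability $1-o(1)$ these inequalities hold for all $M \in \MM$, together with the conclusion of Lemma \ref{l: thin}.

On this event, all the families $\XX_a^2,\XX_a^3$ are $k$-thin, and for each $M$ some $a$ satisfies $\zeta_a-\xi_a^1-\xi_a^2-\xi_a^3 \ge 3\eta k$. Let $J$ be the complement of $A_a \cup H_a^1 \cup H_a^2 \cup H_a^3$. Then $\norm{y}_2^2 \ge 3\eta k$. Each $x$ in the statement either vanishes on $J$ or satisfies $\pr{x}{y} \le \pr{x}{w_a} \le (\Lambda+1)\sqrt{nk}$.
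\end{proof}

\section{Distance between the polytopes}\label{sec: distance}

We first reduce the study of an arbitrary operator to that of a doubly substochastic matrix.

\begin{lemma}\label{l: test}
Let $K,D$ be unconditional bodies and let $V=(v_{ij})$ be a matrix. For all $x \in K$ and $y \in \R^n_+$,
\[
 \norm{V:K \to D}\cdot\norm{y}_{D^\circ} \ge \frac1{\sqrt2}\sum_iy(i)\Big(\sum_jv_{ij}^2\,x(j)^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
For every sign vector $\e \in \{-1,1\}^n$ we have $\e x \in K$. Since $D$ is unconditional, the left side is at least $\sum_iy(i)\,|\sum_j\e(j)v_{ij}x(j)|$. Average over $\e$ and apply Khintchine's inequality.
\end{proof}

\begin{lemma}\label{l: substochastic}
If $s_{\lceil n/2\rceil}(V) \ge 1$, then at least one of the following holds:
\begin{enumerate}
\item[(a)] there is $M \in \MM$ with $M_{ij} \le v_{ij}^2$ for all $i,j$;
\item[(b)] $|v_{ii}| \ge 1/5$ for at least $n/24$ indices $i$.
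\end{enumerate}
\end{lemma}

\begin{proof}
Among the doubly substochastic matrices with $M_{ij} \le v_{ij}^2$, choose one with the largest sum of entries $\sigma$. At most $\sigma$ rows and at most $\sigma$ columns of $M$ have sum $1$. Outside these rows and columns $M_{ij}=v_{ij}^2$, by maximality. Replace these rows and columns of $V$ by zeros and call the result $V'$. The squared Hilbert--Schmidt norm of $V'$ is at most $\sigma$. Since $V-V'$ has rank at most $2\sigma$, at least $n/2-2\sigma$ singular values of $V'$ are at least $1$. Hence $\sigma \ge n/6$.

If the trace of $M$ is at least $n/12$, then at least $n/24$ diagonal entries of $M$ are at least $1/24$, and (b) holds. Otherwise the off-diagonal entries add up to at least $n/12$. Delete the diagonal and round the other entries down to multiples of $1/(24n)$. The rounding loses at most $n/24$, and we obtain (a).
\end{proof}

Next, we put an optimal code in a form compatible with Section \ref{sec: thin}. For the rest of this section, $r$ is an integer with $400 \le r \le n^{1/4}$.

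\begin{lemma}\label{l: regular}
There are $L \ge \frac1{100}Q(n,\frac1{100r})$ vectors $z_1,\dots,z_L \in \R^n_+$ such that
\begin{enumerate}
\item $\norm{z_l}_2 \le 1$, and $\pr{z_l}{z_{l'}} \le 1/r$ for $l \ne l'$;
\item $|\supp z_l| \le C_0n/r$ and $\norm{z_l}_\infty \le n^{-1/6}$;
\item if $G \subset [n]$ and $|G| \ge n/24$, then $\norm{z_l\one_G}_2^2 \ge 1/200$ for at least $L/200$ indices $l$.
\end{enumerate}
Moreover, $L \ge \exp(c\sqrt n)$.
\end{lemma}

\begin{proof}
Start with a code attaining $Q(n,\frac1{100r})$. Split $[n]$ into $100$ sets of size at most $m=\lceil n/100\rceil$. One of these sets carries at least $1/100$ of the squared norm for at least $1/100$ of the vectors. Restricting to it and normalizing, we get $L$ unit vectors $u_l \in \R^m_+$ with inner products at most $1/r$. The bound $L \ge \exp(c\sqrt n)$ follows from Lemma \ref{l: GV}.

Let $\nu(i)=L^{-1}\sum_lu_l(i)^2$, so that $\sum_i\nu(i)=1$. Replace the coordinate $i$ by $m_i=\lceil(n-m)\nu(i)\rceil$ coordinates, on each of which $u_l$ takes the value $u_l(i)/\sqrt{m_i}$. This preserves all inner products, and $\sum_im_i \le n$. After appending zero coordinates, we may thus assume that $u_l \in \R^n_+$ and $\nu(i) \le 1/(n-m)$ for all $i$. For $|G| \ge n/24$ this gives
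\begin{equation}\label{eq: mass on G}
 \frac1L\sum_l\norm{u_l\one_G}_2^2 \ge 1-\frac{23n}{24(n-m)} \ge 0.03.
\end{equation}

Put $\beta=\frac1{200}\sqrt{r/n}$ and write $u_l=f_l+z_l+g_l$, where $f_l$ contains the coordinates not exceeding $\beta$, and $g_l$ contains those exceeding $n^{-1/6}$. Then (1) and (2) hold, since $|\supp z_l| \le \beta^{-2}$.

The mean $\bar u$ of the $u_l$ satisfies $\norm{\bar u}_2^2 \le 1/L+1/r \le 2/r$. By positivity,
\[
 \frac1L\sum_l\norm{f_l}_2^2 \le \frac\beta L\sum_l\norm{u_l}_1=\beta\norm{\bar u}_1 \le \beta\sqrt{2n/r}<0.01.
\]
Each $g_l$ has at most $n^{1/3}$ nonzero coordinates. Normalize those $g_l$ for which $\norm{g_l}_2^2 \ge 1/200$. The resulting unit vectors have inner products at most $200/r \le 1/2$, so their mutual distances are at least $1$. Counting the supports and comparing volumes, we see that there are at most $(3n)^{n^{1/3}} \le L/200$ of them. Hence $L^{-1}\sum_l\norm{g_l}_2^2 \le 0.01$.

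Together with \eqref{eq: mass on G}, these estimates give $L^{-1}\sum_l\norm{z_l\one_G}_2^2 \ge 0.01$. Each term is at most $1$, and (3) follows.
\end{proof}

We can now prove the statement from which both lower bounds of the Introduction are derived.

\begin{theorem}\label{thm: technical}
There is a family of at least $\exp\big(c\,Q(n,\frac1{100r})\big)$ unconditional polytopes in $\R^n$ with pairwise distances at least $c_1^2r^2$.
\end{theorem}

\begin{proof}
Take $z_1,\dots,z_L$ from Lemma \ref{l: regular} and set $x_l=\sqrt{nr}\,z_l$. The family $\XX=(x_l)_{l \le L}$ is $r$-thin, because a sum of at most $r$ of its members has squared norm at most $nr(r+r^2/r)=2nr^2$.

\emph{Choice of the common vertices.} Let $A_1,\dots,A_{n^3}$ be independent random $k$-sets. Call an index $l$ \emph{admissible} if
\[
 \pr{\one_{A_a}}{z_l} \le 2\sqrt{C_0/r} \quad \text{for all } a.
\]
By Lemma \ref{l: regular},
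\[
 \E\pr{\one_{A_a}}{z_l}=\frac kn\norm{z_l}_1 \le \sqrt{C_0/r}.
\]
Apply \eqref{eq: Chernoff} with $b=n^{-1/6}$ and $\mu=\sqrt{C_0/r} \ge n^{-1/8}$. It shows that a given $l$ is inadmissible with probability at most $n^3\exp(-n^{1/24}/3)=o(1)$. By Markov's inequality, we can fix sets $A_a$ for which at most $L/400$ indices are inadmissible, and the conclusions of Lemma \ref{l: thin} and Proposition \ref{prop: uniform} hold. For $S \subset [L]$, define
\[
 K_S=\unconv\big(\{k\one_{A_a} : a \le n^3\} \cup \{x_l : l \in S\}\big).
\]
This polytope has nonempty interior since the sets $A_a$ cover $[n]$.

\emph{Choice of the sets $S$.} For $G \subset [n]$ with $|G| \ge n/24$, let $T_G$ be the set of admissible $l$ with $\norm{z_l\one_G}_2^2 \ge 1/200$. Then $|T_G| \ge L/400$. Choose $\lceil e^{L/4000}\rceil$ subsets of $[L]$ independently and uniformly. For two of them, $S$ and $S'$, the probability that $S \setminus S'$ misses $T_G$ is at most $(3/4)^{L/400}$. Since $L \ge \exp(c\sqrt n)$,
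\[
 \lceil e^{L/4000}\rceil^2\cdot2^n\cdot(3/4)^{L/400}<1.
\]
We may therefore fix the subsets so that $S \setminus S'$ meets every $T_G$, for every ordered pair $S,S'$ of them.

\medskip
\noindent\textbf{Claim.} For such a pair, $s_{\lceil n/2\rceil}(V) \ge 1$ implies $\norm{V:K_S \to K_{S'}} \ge c_1r$.
\medskip

Suppose that alternative (a) of Lemma \ref{l: substochastic} holds with a matrix $M$. Take $a$ and $y$ from Proposition \ref{prop: uniform}. By \eqref{eq: dual norm}, $\norm{y}_{K_{S'}^\circ} \le C\sqrt{nk}$. Lemma \ref{l: test} with $x=k\one_{A_a}$ gives
\[
 \norm{V:K_S \to K_{S'}} \ge \frac{k\pr{y}{w_{A_a}}}{\sqrt2\,C\sqrt{nk}}
 =\frac{k\norm{y}_2^2}{\sqrt2\,C\sqrt{nk}} \ge cn^{1/4} \ge cr.
\]

Suppose that (b) holds. Let $G=\{i : |v_{ii}| \ge 1/5\}$, and pick $l \in T_G \cap (S \setminus S')$. Since $l$ is admissible and $l \notin S'$, formula \eqref{eq: dual norm} yields
\[
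 \norm{z_l}_{K_{S'}^\circ} \le \max\big(2k\sqrt{C_0/r},\ \sqrt{nr}/r\big) \le 2\sqrt{C_0n/r}.
\]
Apply Lemma \ref{l: test} with $x=x_l$ and $y=z_l$, keeping only the diagonal entries of $V$. We obtain
\[
 \norm{V:K_S \to K_{S'}} \ge \frac{\sqrt{nr}\sum_i|v_{ii}|\,z_l(i)^2}{2\sqrt{2C_0n/r}} \ge \frac{r}{2000\sqrt{2C_0}}.
\]
This proves the Claim.

Now let $V$ be any invertible operator, scaled so that $s_{\lceil n/2\rceil}(V)=1$. Then
\[
 s_{\lceil n/2\rceil}(V^{-1}) \ge s_{n+1-\lceil n/2\rceil}(V^{-1})=1.
\]
The Claim applies to $V$ with the pair $S,S'$ and to $V^{-1}$ with the pair $S',S$. Thus $d(K_S,K_{S'}) \ge c_1^2r^2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: main} and \ref{thm: codes}(1)]
If $\tilde c$ is small, the condition $1 \le t \le \tilde c\sqrt n$ forces $n$ to be large and guarantees that $r=400+\lceil\sqrt t/c_1\rceil$ is at most $n^{1/4}$. We have $c_1^2r^2>t$ and $r \le C\sqrt t$. Theorem \ref{thm: technical} then gives $\log P_n(t) \ge c\,Q(n,c/\sqrt t)$. By Lemma \ref{l: GV}, this is at least $c\exp(c'n/t)$. The factor $c$ can be absorbed in the exponent because $n/t \ge \sqrt n$ is large.
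\end{proof}

\section{Upper bounds and counting arguments}\label{sec: upper}

We use Lozanovskii's theorem \cite{Lo}: every unconditional body in $\R^n$ has an image $K$ under an invertible diagonal map such that
\begin{equation}\label{eq: Loz}
 B_\infty^n \subset K \subset nB_1^n.
\end{equation}

The combinatorial part of the next proof is the argument of Alon, Ben-David, Cesa-Bianchi and Haussler \cite{ABCH}.

\begin{proof}[Proof of Theorem \ref{thm: codes}(2)]
Let $\KK$ be a finite $t$-separated family of unconditional bodies satisfying \eqref{eq: Loz}, and let $X=\{0,1,\dots,n\}^n$. Call $x \in X$ \emph{short} for $K$ if $\norm{x}_K \le 2$, and \emph{long} if $\norm{x}_K \ge \sqrt t$.

For any two members of $\KK$, some $x \in X$ is short for one and long for the other. Indeed, the identity has norm at least $\sqrt t$ in one of the two directions. So one of the bodies contains a nonnegative vector whose norm in the other is at least $\sqrt t$. By \eqref{eq: Loz}, rounding its coordinates up gives the required $x$.

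Say that a subfamily $\KK'$ \emph{shatters} $Y \subset X$ if for every $Y' \subset Y$ there is a body in $\KK'$ for which all points of $Y'$ are short and all points of $Y \setminus Y'$ are long. Let $\sigma(\KK')$ be the number of shattered sets. We claim that
\begin{equation}\label{eq: shatter}
 |\KK'| \ge (2|X|)^j \quad \text{implies} \quad \sigma(\KK') \ge 2^j.
\end{equation}
For $j=0$, the empty set is shattered. For $j \ge 1$, form $|X|(2|X|)^{j-1}$ disjoint pairs of bodies. Some $x \in X$ distinguishes at least $(2|X|)^{j-1}$ of these pairs. So the subfamilies $\KK_0$ and $\KK_1$ for which $x$ is short and long, respectively, both have at least that many members. A set shattered by either of them is shattered by $\KK'$ and does not contain $x$. If $Y$ is shattered by both, then $\KK'$ also shatters $Y \cup \{x\}$. Hence $\sigma(\KK') \ge \sigma(\KK_0)+\sigma(\KK_1)$, and \eqref{eq: shatter} follows by induction.

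Suppose that $\KK$ shatters $\{x_1,\dots,x_m\}$. For each $l$, take a body for which $x_l$ is long and the other points are short. A rescaled norming functional of $x_l$ is a vector $y_l \in \R^n_+$ with
\[
 \pr{x_l}{y_l}=1 \quad \text{and} \quad \pr{x_{l'}}{y_l} \le 2/\sqrt t \ \text{ for } l' \ne l.
\]
The unit vectors $u_l(i)=\sqrt{x_l(i)y_l(i)}$ satisfy, by the Cauchy--Schwarz inequality,
\[
 \pr{u_l}{u_{l'}} \le \sqrt{\pr{x_l}{y_{l'}}\pr{x_{l'}}{y_l}} \le 2/\sqrt t \quad \text{for } l \ne l'.
\]
Therefore $m \le Q:=Q(n,2/\sqrt t)$, and $\sigma(\KK) \le (2|X|)^Q$. By \eqref{eq: shatter},
\[
 \log|\KK| \le \big(Q\log_2(2|X|)+1\big)\log(2|X|) \le C(n\log n)^2Q. \qedhere
\]
\end{proof}

The proof of Theorem \ref{thm: cutoff} combines Walsh matrices on blocks with random rotations. Both are classical tools for estimating distances; see \cite{TJ, LS}. We need Chevet's inequality for orthogonal matrices \cite{BG}, \cite[\S43]{TJ}. Let $K,D \subset \R^m$ be symmetric convex bodies, let $U$ be a Haar distributed orthogonal matrix, and let $g$ be a standard Gaussian vector. Then
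\begin{equation}\label{eq: Chevet}
 \E\norm{U:K \to D} \le \frac C{\sqrt m}\Big(\max_{x \in K}\norm{x}_2\,\E\norm{g}_D+\max_{y \in D^\circ}\norm{y}_2\,\E\norm{g}_{K^\circ}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: cutoff}]
Put $\lambda_n=n^{1/4}\sqrt{\log(en)}$. We show by induction on $n$ that the unconditional bodies in $\R^n$ can be divided into at most $\exp(C\log^3(en))$ classes, so that distances within a class are at most $(C_2\lambda_n)^2$. This clearly implies the theorem.

Rescaling \eqref{eq: Loz}, we may assume that
\begin{equation}\label{eq: Loz2}
 n^{-1/2}\norm{x}_1 \le \norm{x}_K \le n^{1/2}\norm{x}_\infty.
\end{equation}
By duality, the same holds for $K^\circ$. A \emph{block} is a subset of $[n]$ whose cardinality is a power of $2$. Call a block $B$ \emph{light} if $\norm{\one_B}_K \le \lambda_n\sqrt{|B|/n}$, and \emph{dually light} if this holds with $K^\circ$ in place of $K$. Choose a maximal collection of disjoint blocks, each having one of these two properties, and label each block with a property it has. Let $R$ be the set of the remaining coordinates.

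The class of $K$ records the number of chosen blocks of each size and label. If $0<|R|<n/2$, it also records the class of the $|R|$-dimensional body $K \cap \R^R$. There are at most $(n+1)^{2(1+\log_2n)}$ possibilities for the numbers of blocks, and the recursion has depth at most $1+\log_2n$. This gives the bound on the number of classes.

Let $K$ and $D$ be in the same class. After permuting the coordinates of $D$, they have the same labelled blocks and the same set $R$. We define an operator separately on three coordinate subspaces.

\emph{Light blocks.} Let $W_1$ act on each light block $B$ as the symmetric orthogonal Walsh matrix with entries $\pm|B|^{-1/2}$. For $j \in B$,
\[
 \norm{W_1e_j}_D=|B|^{-1/2}\norm{\one_B}_D \le \lambda_n/\sqrt n.
\]
By \eqref{eq: Loz2}, $\norm{W_1x}_D \le \lambda_nn^{-1/2}\norm{x}_1 \le \lambda_n\norm{x}_K$. The same estimate holds for $W_1^{-1}=W_1$ with $K$ and $D$ interchanged.

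\emph{Dually light blocks.} Define $W_2$ in the same way. Applying the previous argument to the polars and passing to adjoints, we see that $W_2$ and its inverse also have norms at most $\lambda_n$.

\emph{The set $R$.} If $0<|R|<n/2$, the induction hypothesis provides an operator $W_3$ on $\R^R$ such that it and its inverse have norms at most $C_2\lambda_{|R|} \le 2^{-1/4}C_2\lambda_n$.

Suppose that $|R| \ge n/2$. Let $x \in K \cap \R^R$, and let $x_1^* \ge x_2^* \ge \cdots$ be the absolute values of its coordinates in decreasing order. No block inside $R$ is light, so $x_m^* \le \lambda_n^{-1}\sqrt{n/m}$ whenever $m \le |R|$ is a power of $2$. Consequently,
\[
 \norm{x}_2^2 \le \sum_{2^j \le |R|}2^j(x_{2^j}^*)^2 \le (1+\log_2n)\,n/\lambda_n^2 \le 2\sqrt n.
\]
The same holds for $K^\circ$, $D$ and $D^\circ$. Note that the polar of $K \cap \R^R$ in $\R^R$ is $K^\circ \cap \R^R$. By \eqref{eq: Loz2}, the expected norm of a standard Gaussian vector in $\R^R$ is at most $C\sqrt{n\log(en)}$ for each of the four bodies. Applying \eqref{eq: Chevet} to $U$ and $U^{-1}$, we find an orthogonal $W_3$ on $\R^R$ such that it and its inverse have norms at most $C_3\lambda_n$.

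Coordinate projections are contractions for $K$ and $D$. So $W_1 \oplus W_2 \oplus W_3$ and its inverse have norms at most
\[
 \big(2+\max(C_3,2^{-1/4}C_2)\big)\lambda_n \le C_2\lambda_n,
\]
provided that $C_2$ is a sufficiently large absolute constant.
\end{proof}

Proposition \ref{prop: BV} does not require separation in the Banach--Mazur distance. It follows from Lemma \ref{l: GV} by a counting argument in the spirit of Rothvoss \cite{Ro}. We use the fact \cite{PR} that $m$ real polynomials of degree at most $\Delta$ in $v$ variables have at most $(C\Delta m)^v$ sign patterns in $\{-1,0,1\}^m$.

\begin{proof}[Proof of Proposition \ref{prop: BV}]
We may assume that $n$ is large and that $\e=15\sqrt{n^{-1}\log N}<1$. By Lemma \ref{l: GV}, there are $L=N^4$ unit vectors $u_l \in \R^n_+$ with inner products at most $\e$. For $S \subset [L]$, let
\[
 B_S=\unconv\big(\{u_l : l \in S\} \cup \{\e e_1,\dots,\e e_n\}\big).
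\]
Suppose that $B_S \subset K \subset a+\lambda B_S$ for some $a \in \R^n$ and $\lambda<1/\e$. If both $u_l$ and $-u_l$ lie in $K$, then $u_l \in \lambda B_S$, so $\norm{u_l}_{B_S^\circ}>\e$. By \eqref{eq: dual norm}, this forces $l \in S$. Hence $S=\{l : u_l,-u_l \in K\}$.

Every affine image of a section of the $N$-dimensional simplex has the form
\[
 K=\{Tz : z \in \R_+^{N+1},\ Ez=b\},
\]
where $T$ is an $n \times (N+1)$ matrix and $E$ is a square matrix. Thus $u \in K$ if and only if the system $Tz=u$, $Ez=b$ has a nonnegative solution. By Carath\'eodory's theorem and Cramer's rule, this is determined by the signs of the minors of the augmented matrix of the system. For the $2L$ points $\pm u_l$, these minors form at most $2L\cdot2^{3N+3}$ polynomials of degree at most $N+2$ in the at most $CN^2$ entries of $T$, $E$ and $b$. So at most $\exp(CN^3)<2^L$ sets $S$ arise in this way. For any other $S$, the body $B_S$ is at distance at least $1/\e$ from all projections of sections of the simplex.
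\end{proof}

\end{document}
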